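\documentclass[11pt]{amsart}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\title[A sharp threshold for spanning bipartite graphs]{The sharp minimum degree threshold for spanning bipartite graphs with one side of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Skokan and Sudakov showed that bipartite graphs beat the Bollob\'as--Eldridge--Catlin minimum degree bound by a logarithmic factor, which they determined up to a multiplicative constant. We find the sharp threshold for a wider class, the bipartite graphs whose larger side has degrees at most $d$. The minimum degree which forces every such graph as a spanning subgraph is
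\[
\Big(1-\frac{\log d-\log\log d-1+o(1)}{d}\Big)n\,,
\]
for any bound between $d^7$ and $n/(d^{25}\log n)$ on the degrees of the smaller side. To this accuracy the extremal hosts are Tur\'an graphs, as in the Hajnal--Szemer\'edi theorem. The leading constant $1$ is already optimal when the degree bound on the smaller side is $\omega(d)$.
\end{abstract}

\maketitle

\section{Introduction}

Which minimum degree forces an $n$-vertex graph $G$ to contain a prescribed spanning subgraph $H$? The answer is $n/2$ for a Hamilton cycle, by Dirac's theorem~\cite{Dirac}, and $\frac{\Delta}{\Delta+1}n$ for a $K_{\Delta+1}$-factor, by the theorem of Hajnal and Szemer\'edi~\cite{HS}. The packing conjecture of Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Catlin} predicts that the latter bound suffices for all $H$ of maximum degree $\Delta$. After work of Sauer and Spencer~\cite{SS} and of Kaul, Kostochka and Yu~\cite{KKY}, it was recently proved asymptotically by Kim and Liu~\cite{KL}. It is also known for fixed $\Delta$ and large $n$~\cite{KL,LY}.

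Bipartite graphs need less, as Csaba~\cite{Csaba} discovered. Allen, B\"ottcher, Skokan and Sudakov~\cite{ABSS} proved that for bipartite graphs of maximum degree $\Delta$ the threshold is $(1-c\frac{\log\Delta}{\Delta})n$ with $\frac1{500}\le c\le164$, when $\Delta$ is large and $\Delta\le0.001n^{1/5}$. Kang, Kim and Zhang~\cite{KKZ} extended this logarithmic gain to triangle-free graphs and to graphs of bounded fractional chromatic number. Both papers determine the gain only up to a constant factor, and in both the bound deteriorates as soon as $H$ has a vertex of large degree. Bollob\'as, Kostochka and Nakprasit~\cite{BKN} allow large degrees in a $d$-degenerate graph, but their condition, roughly $\delta(G)>(1-\frac1{40d})n$, has no logarithmic gain.

Here we determine a threshold in the logarithmic regime sharply. Call $H$ a \emph{$(d,\Delta)$-graph} if it has a bipartition $X\cup Y$ with $|X|\le|Y|$ in which the vertices of $Y$ have degree at most $d$ and those of $X$ have degree at most $\Delta$. In particular, the $(d,d)$-graphs are exactly the bipartite graphs of maximum degree at most $d$. We write $T_k(n)$ for the complete $k$-partite graph on $n$ vertices whose parts are as equal as possible.

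\begin{theorem}[upper bound]\label{thm:upper}
For every $\eps>0$ and every sufficiently large integer $k$ the following holds. If
\[
d\le k(\log k-1-\eps)\qquad\text{and}\qquad\Delta\le\frac{n}{k^{25}\log n}\,,
\]
then every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1k)n$ contains every $n$-vertex $(d,\Delta)$-graph.
\end{theorem}

\begin{theorem}[lower bound]\label{thm:lower}
For every $\eps>0$ and every sufficiently large integer $k$ the following holds. If $d\ge k(\log k-1+\eps)$ and $n$ is sufficiently large, then some $n$-vertex $(d,k^7)$-graph is not contained in $T_k(n)$.
\end{theorem}

A different host shows that the leading term of Theorem~\ref{thm:upper} is correct for much smaller $\Delta$.

\begin{theorem}[lower bound for comparable degrees]\label{thm:lower2}
For every $\eps>0$, every sufficiently large $d$, every $\Delta\ge d$ and every sufficiently large $n$, there is an $n$-vertex graph $G$ with
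\[
\delta(G)\ge\Big(1-\Big(1+\frac d\Delta+\eps\Big)\frac{\log d}{d}\Big)n
\]
which fails to contain some $n$-vertex $(d,\Delta)$-graph.
\end{theorem}

Let $\tau(d,\Delta)$ be the infimum of those $\delta$ such that, for all large $n$, minimum degree $\delta n$ forces every spanning $(d,\Delta)$-graph. If $d=k(\log k-1\pm\eps)+O(\log k)$, then $d/k=\log d-\log\log d-1\pm\eps+o(1)$. So the three theorems give the following.

\begin{corollary}\label{cor}
Let $d\to\infty$. If $\Delta\ge d^7$, then
\[
\tau(d,\Delta)=1-\frac{\log d-\log\log d-1+o(1)}{d}\,.
\]
If $\Delta/d\to\infty$, then $\tau(d,\Delta)=1-(1+o(1))\frac{\log d}{d}$.
\end{corollary}

The error $o(1/d)$ in the first formula is negligible even compared with the whole deficit $1/(d+1)$ permitted by the Bollob\'as--Eldridge--Catlin conjecture. The degree bound in Theorem~\ref{thm:upper} is optimal up to the dependence on $k$. Indeed, as observed in~\cite{KSS}, dominating sets in dense random graphs have size $\Omega(\log n)$, which excludes spanning forests of $o(\log n)$ stars. Our results do not determine the leading constant when $\Delta=O(d)$. We return to this case in Section~\ref{sec:concl}.

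\subsection*{Outline of the proofs}
The formula comes from a coupon collector problem. Suppose that $X$ is tiny and each $y\in Y$ has $d$ random neighbours. Place a fraction $\mu_i$ of $X$ in the $i$th part of $T_k(n)$. This part is then available to $y$ with probability about $\theta_i=e^{-d\mu_i}$. To fill the first $j$ parts we need $\prod_{i\le j}(1-\theta_i)\le1-j/k$. The best solution is $(\theta_1,\dots,\theta_k)=(\frac1k,\frac1{k-1},\dots,1)$, which gives $d\approx\sum_i\log(1/\theta_i)=\log k!$. This is the idea behind Theorem~\ref{thm:lower}. It also shows that $X$ should not be spread uniformly.

For the upper bound we follow~\cite{ABSS} in embedding $X$ randomly and then embedding $Y$ by Hall's theorem. The new task is to imitate the harmonic profile $\theta_i$ in a host which has no parts. We measure the distance between two vertices by how much their non-neighbourhoods differ, and choose disjoint small balls greedily in order of decreasing size. We then slightly thin out the image of $X$ among the non-neighbours of the $i$th centre, so that vertices close to this centre are available with probability about $1/i$ (suitably truncated). Our main lemma, Lemma~\ref{lem:main}, shows that vertices which are not close behave like independent coupons.

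The proof of this lemma adapts Janson's Laplace transform argument~\cite{Janson} to a situation where all pairs of events may be dependent; see~\cite{LV} for other bounds on sums of positively associated indicators. The few vertices of $Y$ with very small candidate sets are handled by dependent random choice~\cite{FS}, in a negative moment form similar to that of Lee~\cite{Lee}. Coupon collector arguments have been used for list colouring and list packing of bipartite graphs in~\cite{ACK,CCDK}.

\subsection*{Organisation}
Section~\ref{sec:tools} collects standard tools, and Section~\ref{sec:lower} contains both lower bounds. In Section~\ref{sec:upper} we describe the embedding procedure, state the lemmas about it, and deduce Theorem~\ref{thm:upper}. The main lemma is proved in Section~\ref{sec:main} and the other lemmas in Section~\ref{sec:stages}. We end with open problems in Section~\ref{sec:concl}.

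\section{Notation and tools}\label{sec:tools}

Logarithms are natural. For a set or sequence $S$ of vertices of the host $G$, we denote by $N(S)$ its \emph{common} neighbourhood. For a function $f$ and a set $Q$ we put $f(Q)=\sum_{v\in Q}f(v)$. The next two inequalities can be found in~\cite[Chapter~2]{JLR}.

\begin{lemma}[Chernoff]\label{lem:chernoff}
Let $Z$ be a Poisson variable or a sum of independent Bernoulli variables. If $\Exp Z\le M$ and $0<t\le M$, then $\Prob(|Z-\Exp Z|\ge t)\le2\exp(-t^2/(3M))$.
\end{lemma}

\begin{lemma}[Azuma]\label{lem:azuma}
If $Z_0,\dots,Z_m$ is a martingale with $|Z_i-Z_{i-1}|\le c_i$, then for $t>0$ we have $\Prob(Z_m\le Z_0-t)\le\exp\big(-t^2/(2\sum_ic_i^2)\big)$.
\end{lemma}

We also need a correlation inequality and the existence of expanders.

\begin{lemma}[Harris~\cite{Harris}]\label{lem:harris}
Let $\Pi$ be a random subset of a finite set, whose elements are included independently. If $f$ and $g$ are increasing functions of $\Pi$, then $\Exp[fg]\ge\Exp f\cdot\Exp g$.
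\end{lemma}

\begin{lemma}[Friedman~\cite{Friedman}]\label{lem:expander}
For every even $q\ge4$ and all large $m$, there is a $q$-regular graph on $m$ vertices all of whose adjacency eigenvalues, apart from one equal to $q$, are at most $3\sqrt q$ in absolute value.
\end{lemma}

\section{Two lower bound constructions}\label{sec:lower}

Both constructions use the following random $(t,\Delta)$-graph $H$ on given sets $X$ and $Y$ with $|X|\le|Y|$. Every $y\in Y$ makes $t$ \emph{picks} from $X$, all picks being uniform and independent. We call $y$ \emph{spoiled} if it picks a vertex that is picked more than $\Delta$ times in total. Each unspoiled $y$ is joined to its picks, and spoiled vertices stay isolated. Apply Lemma~\ref{lem:chernoff} to the number of other picks which agree with a given pick. This shows that
\begin{equation}\label{eq:spoiled}
\Prob(y\text{ is spoiled})\le2t\exp(-\eta^2\Delta/3)\qquad\text{if}\quad t|Y|/|X|\le(1-\eta)\Delta\,.
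\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\eps\le1$ and $d=\lceil k(\log k-1+\eps)\rceil$. Take $|X|=\lfloor n/k^5\rfloor$, $|Y|=n-|X|$, $t=d$ and $\Delta=k^7$. By~\eqref{eq:spoiled} with $\eta=\frac12$ and Markov's inequality, with probability more than $\frac12$ at most $k^{-3}|Y|$ vertices are spoiled.

For a colouring $\chi\colon X\to[k]$ and $j\in[k]$, let $P(\chi,j)$ be the probability that $d$ picks include each of the colours $1,\dots,j$. We ask that, for all $\chi$ and $j$, at least $(P(\chi,j)-\frac1{4k^2})|Y|$ vertices of $Y$ pick each of these colours. By Lemma~\ref{lem:chernoff}, this fails with probability at most $2k^{|X|+1}\exp(-|Y|/(48k^4))<\frac12$. Fix an outcome with both properties.

Suppose that $H$ is embedded in $T_k(n)$. Let $\chi$ be the resulting colouring of $X$, and put $\mu_i=|\chi^{-1}(i)|/|X|$, where the parts are numbered so that $\mu_1\ge\dots\ge\mu_k$. An unspoiled vertex which picks all of the colours $1,\dots,j$ lies in one of the last $k-j$ parts. As $n\le(1+2k^{-5})|Y|$, we get
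\[
P(\chi,j)\le\frac{k-j}{k}+\frac1{4k^2}+\frac2{k^3}\,.
\]
Let $d'=k(\log k-1+\eps/2)$ and $t_i=d'\mu_i$. A Poisson variable with mean $d'$ exceeds $d$ with probability at most $k^{-3}$, by Lemma~\ref{lem:chernoff}. If the number of picks has this distribution, then the colours appear independently. Hence for each $j\in[k]$,
\begin{equation}\label{eq:products}
\prod_{i\le j}(1-e^{-t_i})\le\frac{k-j}{k}+\frac1{2k^2}\le\frac{k+1-j}{k+1}=\prod_{i\le j}(1-e^{-t_i^*})\,,
\end{equation}
where $t_i^*=\log(k+2-i)$.

Let $k'$ be the last index with $t_{k'}>0$. The function $f(x)=\log(1-e^{-x})$ is concave, and $1/f'(x)=e^x-1$. Therefore
\[
\sum_{i\le k'}(t_i-t_i^*)\le\sum_{i\le k'}(e^{t_i}-1)\big(f(t_i)-f(t_i^*)\big)\,.
\]
The factors $e^{t_i}-1$ are positive and non-increasing, and by~\eqref{eq:products} all partial sums of $f(t_i)-f(t_i^*)$ are non-positive. Summation by parts shows that the right-hand side is non-positive. Thus
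\[
d'=\sum_{i\le k'}t_i\le\log\big((k+1)!\big)=k(\log k-1)+O(\log k)\,,
\]
which is false for large $k$.
\end{proof}

When $X$ is not tiny, it can occupy whole parts of a Tur\'an graph. To prevent this we use, as in~\cite{ABSS}, a host whose complement is a blow-up of an expander.

\begin{proof}[Proof of Theorem~\ref{thm:lower2}]
Assume $\eps\le1$ and put $\gamma=d/\Delta$. Replacing $\Delta$ by $\min\{\Delta,\lceil2d/\eps\rceil\}$ increases $\gamma$ by at most $\eps/2$. So it suffices to treat $\gamma\ge\eps/3$ and to obtain the constant $1+\gamma+\eps/2$. Set $c=1+\gamma+\eps/4$ and $\eta=\eps/1000$. Fix an even $q\ge252/(\eps\eta^3)$, and let $m=\lfloor qd/(c\log d)\rfloor$. For large $d$ we have $m\le d$.

Let $F$ be the graph on $[m]$ from Lemma~\ref{lem:expander}. Split $n$ vertices as equally as possible into $m$ clusters, and join two vertices in $G$ unless their clusters are adjacent in $F$. Then $\delta(G)\ge n-1-q\lceil n/m\rceil$, which is large enough. For $H$ take $|X|=\lfloor\gamma n/(1+\gamma)\rfloor$, $|Y|=n-|X|$ and $t=\lfloor(1-2\eta)d\rfloor$. By~\eqref{eq:spoiled}, with probability more than $\frac12$ at most $\eta n$ vertices are spoiled.

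Fix $\chi\colon X\to[m]$ with all fibres of size at most $2n/m$, and let $\mu(i)=|\chi^{-1}(i)|/|X|\le14/(\eps m)$. The eigenvalue bound gives
\[
\sum_{i\in[m]}\Big(\mu\big(N_F(i)\big)-\frac qm\Big)^2\le9q\sum_{i\in[m]}\mu(i)^2\le\frac{126q}{\eps m}\,.
\]
Call $i$ \emph{light} if $\mu(N_F(i))<(1-\eta)q/m$. There are at most $126m/(\eps\eta^2q)\le\eta m/2$ light clusters, and they contain at most $\eta n$ vertices. Call $y\in Y$ \emph{lucky} for $\chi$ if, for some $i$ which is not light, no pick of $y$ is mapped into $N_F(i)$. Vertices are lucky independently, each with probability at most
\[
m\exp\big(-(1-\eta)tq/m\big)\le d^{1-(1-4\eta)c}\le d^{-\gamma-\eps/5}\,.
\]
There are at most $m^{|X|}\le d^{\gamma|Y|}$ maps $\chi$. So the probability that one of them has at least $(1-4\eta)|Y|$ lucky vertices is at most $(2d^{-\eps/6})^{|Y|}<\frac12$.

Choose an outcome in which no map has this many lucky vertices and at most $\eta n$ vertices are spoiled. An embedding of $H$ in $G$ would give a map $\chi$ for which every unspoiled $y$ outside the light clusters is lucky. There are at least $|Y|-2\eta n\ge(1-4\eta)|Y|$ such vertices, a contradiction.
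\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

A host vertex $v$ is available to $y\in Y$ when the image of $N_H(y)$ misses the non-neighbourhood of $v$. We therefore need to show that a random set is likely to miss at least one member of a given family. In the following lemma, $B_v$ consists of the sets that are strongly correlated with $F_v$. Nothing is assumed to be independent of $F_v$, and no constant factor is lost when $s$ is large and $s\beta\ell$ is small.

\begin{lemma}[main lemma]\label{lem:main}
Let $U$ and $W$ be finite sets, and let $\Pi\subseteq U$ be a random set whose elements are included independently. For each $v\in W$ let $F_v\subseteq U$, $B_v\subseteq W$ and $a(v)\ge0$ be given. Let $\beta,\ell>0$, and suppose that for all $v\in W$ we have
\begin{enumerate}
\item $a(B_v)\le1$,
\item $\Exp|\Pi\cap F_v|\le\ell$,
\item $\displaystyle\sum_{v'\in W\setminus B_v:\ u\in F_{v'}}a(v')\,\Prob\big(\Pi\cap(F_{v'}\setminus F_v)=\emptyset\big)\le\beta$ for each $u\in F_v$.
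\end{enumerate}
Then $Z=a(\{v\in W:\Pi\cap F_v=\emptyset\})$ satisfies, for all $0<s\le1/\beta$,
\[
\Exp e^{-sZ}\le\exp\big(-(1-e^{-s})\,e^{-2s\beta\ell}\,\Exp Z\big)\,.
\]
\end{lemma}

We work in the following setting. From now on, $o(1)$ refers to $k\to\infty$ with $\eps$ fixed, uniformly in all other data.

\begin{setup}\label{setup}
Let $0<\eps\le1$, let $k$ be a sufficiently large integer, and put
\[
\ell=\log k,\quad K=\ell^2,\quad r=\ell^{-1/2},\quad d=\lfloor k(\ell-1-\eps)\rfloor,\quad d^*=k(\ell-1-\eps/2)\,.
\]
Let $G$ be an $n$-vertex graph with $\delta(G)\ge(1-\frac1k)n$. Let $H$ be an $n$-vertex $(d,\Delta)$-graph with classes $X$ and $Y$, where $\Delta\le n/(k^{25}\log n)$ and $k^{24}\log n\le|X|\le|Y|$.
\end{setup}

The embedding has four stages. The first three use only the sizes of $X$ and $Y$.

\medskip
\noindent\textbf{Stage 1:} We choose vertices $z,z'$ as in Lemma~\ref{lem:stage1} below, and put $A=N(z)\cap N(z')$. Then $|A|\ge(1-\frac2k)n$. With $q=\lfloor n/k\rfloor$, we fix a set $F_v$ for each $v\in V(G)$ such that
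\begin{equation}\label{eq:pad}
A\setminus N(v)\subseteq F_v\subseteq A,\qquad|F_v|=q,\qquad\text{each $u\in A$ lies in at most $3q$ sets $F_v$.}
\end{equation}
To do so, order $A$ cyclically and assign to each $v$ an interval of $q$ vertices, using each interval at most twice. Then enlarge $A\setminus N(v)$ by vertices of this interval.

\medskip
\noindent\textbf{Stage 2:} We construct a probability distribution $\mu$ on $A$. Since the sets $F_v$ have equal size,
\[
\rho(v,v')=|F_v\setminus F_{v'}|/q
\]
is a pseudometric on $V(G)$. Write $B(v,x)$ for its closed ball of radius $x$ about $v$. Define $\pi(v)=1/n$ for $v\in A$ and $\pi(v)=1/|Y|$ for $v\notin A$; this anticipates the distribution of the image of $Y$. Let $b(v)=\pi(B(v,2r))$.

Choose \emph{centres} $c_1,c_2,\dots$ for as long as possible, where $c_i$ maximises $b$ among the vertices at distance more than $4r$ from all earlier centres. The \emph{cell} $C_i$ consists of the vertices of $B(c_i,4r)$ that lie in no earlier cell. The cells partition $V(G)$. Put
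\[
b_i=b(c_i),\qquad C_{\le i}=C_1\cup\dots\cup C_i,\qquad s_i=\pi(C_{\le i}),\qquad s_0=0\,.
\]
By construction $b_1\ge b_2\ge\cdots$, and $b(v)\le b_i$ for $v\in C_i$. Let $i_0=\lceil k/K\rceil$, and for each cell set
\[
h_i=\begin{cases}K^4&\text{if }i\le i_0,\\ \max\{k/i,1\}&\text{if }i>i_0.\end{cases}
\]
Our aim is to make the vertices of $C_i$ more likely to be available by a factor $h_i$. Accordingly, for $u\in A$ we define
\[
w(u)=1-\frac1\ell\max\{\log h_i:u\in F_{c_i}\}\qquad\text{and}\qquad\mu(u)=\frac{w(u)}{w(A)}\,,
\]
where an empty maximum is $0$. Outside $A$ we set $\mu=0$.

\medskip
\noindent\textbf{Stage 3:} We select a set $U\subseteq A$ of size $|X|$ by sampling according to $\mu$, and put $V=V(G)\setminus U$.

\medskip
\noindent\textbf{Stage 4:} We take a uniformly random bijection $\varphi\colon X\to U$. Let $\Gamma$ be the bipartite graph between $Y$ and $V$ in which $y$ is adjacent to the vertices of $N(\varphi(N_H(y)))\cap V$. We extend $\varphi$ to an embedding of $H$ using a perfect matching of $\Gamma$.

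\medskip
The next three lemmas record what the first three stages achieve. All of them assume Setup~\ref{setup}.

\begin{lemma}[Stage 1]\label{lem:stage1}
There are $z,z'\in V(G)$, possibly equal, such that a sequence $S$ of $\lceil k\ell\rceil$ independent uniform vertices of $A=N(z)\cap N(z')$ satisfies $\Exp\big[(n/|N(S)|)^2\big]\le2k^2$.
\end{lemma}

\begin{lemma}[Stage 2]\label{lem:stage2}
There are at least $i_0$ cells, and the following hold.
\begin{enumerate}
\item For every cell $C_i$ we have $b_i\le12/k$ and $ib_i\le s_i\le s_{i-1}+12/k$.
\item We have $w(A)\ge\big(1-\frac{1+o(1)}{\ell}\big)n$, and $\mu(u)=(1+o(1))/n$ for all $u\in A$.
\item For $v\in C_i$ we have $d^*\mu(F_v)\le\ell-\log h_i-\eps/2+o(1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Stage 3]\label{lem:stage3}
The set $U$ can be chosen so that a uniformly random $d$-subset $S$ of $U$ has the following properties.
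\begin{enumerate}
\item For all $v\in V$ we have $\Prob(v\in N(S))\ge1/(2k)$.
\item For all $W\subseteq V$, writing $|W|=(1-\zeta)|Y|$, we have
\[
\Prob\big(|N(S)\cap W|\le k^{-10}|Y|\big)\le\zeta^{1+\eps/4}+k^{-7}\,.
\]
\item The set $N(S)\cap V$ is never empty, and $\Exp\big[(n/|N(S)\cap V|)^2\big]\le600k^2$.
\end{enumerate}
\end{lemma}

These three properties yield Hall's condition for small, medium and large subsets of $V$ respectively. For medium sets we pass to a small sample before taking a union bound, a device borrowed from~\cite{ABSS}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\eps\le1$, that $d$ is as in Setup~\ref{setup}, and that $H$ has an edge, so $n\ge k^{25}\log n$. Move isolated vertices from $Y$ to $X$ for as long as this preserves $|X|\le|Y|$. At the end either $|X|\ge(n-1)/2$ or $\Delta|X|\ge|Y|\ge n/2$. In both cases $|X|\ge k^{24}\log n$, so Setup~\ref{setup} applies. Take $U$ from Lemma~\ref{lem:stage3} and let $\varphi$ and $\Gamma$ be as in Stage~4. For $W\subseteq V$, let $\Gamma(W)$ be the set of vertices with at least one $\Gamma$-neighbour in $W$.

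Each $\varphi(N_H(y))$ is a uniformly random subset of $U$ of some fixed size at most $d$, and smaller sets have larger common neighbourhoods. By Lemma~\ref{lem:stage3}(c), no $y$ is isolated in $\Gamma$, and by Markov's inequality, with probability at least $\frac12$ we have
\begin{equation}\label{eq:moment}
\sum_{y\in Y}\Big(\frac n{\deg_\Gamma(y)}\Big)^2\le1200k^2n\,.
\end{equation}

Fix $W'\subseteq V$. With $S$ as in Lemma~\ref{lem:stage3}, we have $\Exp|\Gamma(W')|\ge\Prob(N(S)\cap W'\ne\emptyset)|Y|$. Reveal $\varphi$ in order of non-increasing degree in $H$. Two choices for the image of a vertex $x$ can be coupled so that the final bijections differ by exchanging the images of $x$ and one later vertex. This changes $|\Gamma(W')|$ by at most $2\deg_H(x)$. Since $\sum_{x\in X}\deg_H(x)^2\le\Delta d|Y|$, Lemma~\ref{lem:azuma} shows that
\begin{equation}\label{eq:conc}
|\Gamma(W')|\ge\big(\Prob(N(S)\cap W'\ne\emptyset)-k^{-5}\big)|Y|
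\end{equation}
fails with probability at most $\exp(-k^{-10}|Y|/(8\Delta d))\le n^{-k^{12}}$. Hence we can fix $\varphi$ such that~\eqref{eq:moment} holds and~\eqref{eq:conc} holds whenever $1\le|W'|\le k^{11}$.

Let $W\subseteq V$ be non-empty, with $|W|=(1-\zeta)|Y|$. We show that $|\Gamma(W)|\ge|W|$. If $|W|\le k^{-3}|Y|$, this follows from Lemma~\ref{lem:stage3}(a) and~\eqref{eq:conc}, applied to a single vertex of $W$.

If $\zeta\le k^{-3}$, put $j=|V\setminus W|$. Every $y\notin\Gamma(W)$ has $\deg_\Gamma(y)\le j$. By~\eqref{eq:moment} there are at most $1200k^2j^2/n\le j$ such vertices, as required.

In the remaining case both $\zeta$ and $1-\zeta$ exceed $k^{-3}$. Sample $k^{11}$ independent uniform vertices of $W$. They miss a given subset of $W$ of size more than $k^{-10}|Y|$ with probability at most $e^{-k}$. By Lemma~\ref{lem:stage3}(b) and averaging, some sample $W'$ satisfies
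\[
\Prob(N(S)\cap W'=\emptyset)\le\zeta^{1+\eps/4}+k^{-7}+e^{-k}\,.
\]
Bernoulli's inequality gives $\zeta-\zeta^{1+\eps/4}\ge\frac\eps4\zeta(1-\zeta)\ge k^{-4}$. So~\eqref{eq:conc} yields $|\Gamma(W)|\ge|\Gamma(W')|\ge(1-\zeta)|Y|$. By Hall's theorem $\Gamma$ has a perfect matching, which completes the embedding.
\end{proof}

\section{The probability of meeting every set in a family}\label{sec:main}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\psi(t)=\Exp e^{-tZ}$ for $0\le t\le s$. For $v\in W$, let $Z_v$ be defined like $Z$, but with $\Pi\setminus F_v$ in place of $\Pi$. By independence, $Z_v$ has the distribution of $Z$ conditioned on $\Pi\cap F_v=\emptyset$. Hence
\begin{equation}\label{eq:derivative}
-\psi'(t)=\Exp\big[Ze^{-tZ}\big]=\sum_{v\in W}a(v)\,\Prob(\Pi\cap F_v=\emptyset)\,\Exp e^{-tZ_v}\,.
\end{equation}

Fix $v$, and write $\Pi_0=\Pi\setminus F_v$ and $\Pi_1=\Pi\cap F_v$. Then $Z_v=Z+Z'$, where $Z'$ is the total weight of those $v'$ for which $F_{v'}$ meets $\Pi_1$ but not $\Pi_0$. Condition on $\Pi_1$. The elements of $B_v$ contribute at most $1$ to $Z'$, by~(a). Summing~(c) over $u\in\Pi_1$ to bound the others, we obtain
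\[
\Exp[Z'\mid\Pi_1]\le1+\beta|\Pi_1|\,.
\]
For fixed $\Pi_1$, both $Z$ and $Z'$ are decreasing functions of $\Pi_0$. Moreover, $Z_v$ is independent of $\Pi_1$. By Lemma~\ref{lem:harris} and Jensen's inequality,
\[
\Exp e^{-tZ_v}=\Exp\big[e^{-tZ}e^{-tZ'}\mid\Pi_1\big]\ge\Exp\big[e^{-tZ}\mid\Pi_1\big]\,e^{-t-t\beta|\Pi_1|}\,.
\]
We multiply by $e^{t+t\beta|\Pi_1|}$ and average over $\Pi_1$. Since $t\beta\le1$, condition~(b) gives
\[
\Exp e^{t\beta|\Pi_1|}\le\exp\big((e^{t\beta}-1)\ell\big)\le e^{2s\beta\ell}\,,
\]
and so $\Exp e^{-tZ_v}\ge e^{-t}e^{-2s\beta\ell}\psi(t)$. Substituting this in~\eqref{eq:derivative}, we find
\[
-\frac{\psi'(t)}{\psi(t)}\ge e^{-t}e^{-2s\beta\ell}\,\Exp Z\,.
\]
Integration from $0$ to $s$ proves the lemma.
\end{proof}

\section{Analysis of the first three stages}\label{sec:stages}

The first lemma is a short application of dependent random choice.

\begin{proof}[Proof of Lemma~\ref{lem:stage1}]
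Let $m=\lceil k\ell\rceil$, and choose $z,z'$ independently and uniformly from $V(G)$. A sequence $S\in V(G)^m$ lies in $A^m$ with probability $(|N(S)|/n)^2$. So $\sum_{S\in A^m}(n/|N(S)|)^2$ has expectation at most $n^m$. Fix $z,z'$ for which the sum is at most $n^m$. Its average term is then at most $(n/|A|)^m\le(1-2/k)^{-m}\le2k^2$.
\end{proof}

The term $-1$ in Theorem~\ref{thm:upper} appears in the next proof, as the total cost of the factors $h_i$.

\begin{proof}[Proof of Lemma~\ref{lem:stage2}]
If $v'\in B(v,\frac12)$, then $|F_v\cap F_{v'}|\ge q/2$. By~\eqref{eq:pad} we have $\sum_{v'}|F_v\cap F_{v'}|\le3q^2$, so $|B(v,\frac12)|\le6q$. As $\pi\le2/n$ and $4r\le\frac12$, we get $b_i\le12/k$ and $\pi(C_i)\le12/k$. Since $\pi(V(G))\ge1$, there are at least $k/12\ge i_0$ cells. The balls $B(c_j,2r)$ with $j\le i$ are disjoint subsets of $C_{\le i}$, so $s_i\ge b_1+\dots+b_i\ge ib_i$. This proves~(a).

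We have $0\le\log h_i\le8\log\ell$ for all $i$, so $w(u)=1-o(1)$ for all $u\in A$. Also
\[
\sum_i\log h_i\le4i_0\log K+\log\frac{k^k}{k!}\le(1+o(1))k\,.
\]
Thus $w(A)\ge|A|-\frac q\ell\sum_i\log h_i\ge\big(1-\frac{1+o(1)}\ell\big)n$, and~(b) follows.

For~(c), let $v\in C_i$. At least $(1-4r)q$ vertices of $F_v$ lie in $F_{c_i}$, and each of these has $w\le1-\frac1\ell\log h_i$. Since $r\log\ell=o(1)$, we get $w(F_v)\le\frac q\ell(\ell-\log h_i+o(1))$. Together with~(b), this gives
\[
d^*\mu(F_v)\le\frac{\ell-1-\eps/2}{\ell-1-o(1)}\big(\ell-\log h_i+o(1)\big)=\ell-\log h_i-\frac\eps2+o(1)\,.\qedhere
\]
\end{proof}

It remains to analyse Stage~3. We first choose $U$ so that it represents $\mu$ accurately and satisfies~(c). For the latter it matters that $\mu$ arises from the uniform distribution on $A$ by discarding samples, which can only enlarge a common neighbourhood. We then deduce~(a), and obtain~(b) from the main lemma.

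\begin{proof}[Proof of Lemma~\ref{lem:stage3}]
\emph{Choosing $U$, and property~(c).}
Write $f(S)=(n/|N(S)|)^2$. Take $\lceil k\ell\rceil$ independent uniform vertices of $A$, and keep each sampled vertex $u$ with probability $w(u)$. By Lemma~\ref{lem:stage2}(b), the expected number kept is at least $d+\eps k/2$. So by Lemma~\ref{lem:chernoff} at least $d$ are kept with probability at least $\frac12$. Given which samples are kept, they are independent with distribution $\mu$. As $f$ is increasing, Lemma~\ref{lem:stage1} implies
\begin{equation}\label{eq:mud}
\Exp_{S\sim\mu^d}f(S)\le4k^2\,.
\end{equation}

Form $U'\subseteq A$ by including each $u$ independently with probability $|X|\mu(u)$, which is at most $\frac23$. Let
\[
\Sigma=\sum_{S\subseteq U',\,|S|=d}\Big(\frac n{|N(S)\setminus U'|}\Big)^2\,.
\]
Fix a $d$-set $S\subseteq A$ and put $M=|N(S)|$. The set $N(S)$ is disjoint from $S$ and contains $z\notin A$. Hence $|N(S)\setminus U'|$ is independent of the event $S\subseteq U'$, and it stochastically dominates $1+R$, where $R$ is binomial with parameters $M-1$ and $\frac13$. The identity $\binom{M-1}{j}\frac{M(M+1)}{(j+1)(j+2)}=\binom{M+1}{j+2}$ gives
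\[
\Exp\frac1{(1+R)^2}\le\Exp\frac2{(R+1)(R+2)}\le\frac{18}{M^2}\,.
\]
Using~\eqref{eq:mud} and $d^2\le|X|$, we conclude that
\[
\Exp\Sigma\le18\cdot\frac{|X|^d}{d!}\cdot4k^2\le144k^2\binom{|X|}d\,.
\]
So $\Sigma\le600k^2\binom{|X|}d$ with probability at least $\frac34$.

Let $\mathcal Q$ consist of $A$ and all sets $F_v$, $F_{v'}\setminus F_v$, $B(v,r)$ and $C_{\le i}$. Then $|\mathcal Q|\le5n^2$. By Lemma~\ref{lem:chernoff} and $|X|\ge k^{24}\log n$, with probability $1-o(1)$ we have $|U'\cap Q|=(\mu(Q)\pm k^{-3})|X|$ for all $Q\in\mathcal Q$. Finally, $|U'|$ has mean $|X|$ and variance at least $|X|/3$. By the central limit theorem, $|U'|\ge|X|$ with probability $\frac12-o(1)$.

Fix $U'$ for which all three events hold, and delete at most $k^{-3}|X|$ vertices to obtain $U$ of size $|X|$. The bound on $\Sigma$ and the fact that $z\in V$ give~(c). By Lemma~\ref{lem:stage2}(b) we have $1-|X|\mu(v)=(1+o(1))\pi(v)|Y|$ for every vertex $v$. Thus for all $Q\in\mathcal Q$,
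\begin{equation}\label{eq:sample}
\frac{|U\cap Q|}{|X|}=\mu(Q)\pm2k^{-3}\qquad\text{and}\qquad\frac{|V\cap Q|}{|Y|}=(1+o(1))\pi(Q)\pm2k^{-3}\,.
\end{equation}

\emph{An independent model, and property~(a).}
Let $\Pi\subseteq U$ contain each vertex independently with probability $1-e^{-d^*/|X|}$, and put $\nu(Q)=d^*|U\cap Q|/|X|$. Then $\Prob(\Pi\cap Q=\emptyset)=e^{-\nu(Q)}$ and $\Exp|\Pi\cap Q|\le\nu(Q)$. Lemma~\ref{lem:stage2} and~\eqref{eq:sample} give
\begin{align}
\nu(F_v)&\le\ell-\log h_i-\eps/2+o(1)\le\ell&&\text{if }v\in C_i,\label{eq:near}\\
\nu(F_{v'}\setminus F_v)&\ge(1-o(1))r\ell\ge\sqrt\ell/2&&\text{if }\rho(v,v')>r.\label{eq:far}
\end{align}
We have $d^*-1\le\Exp|\Pi|\le d^*$, so $\Prob(|\Pi|<d)\le k^{-8}$ by Lemma~\ref{lem:chernoff}. Given its size, $\Pi$ is uniform. We can therefore couple it with the uniform $d$-set $S$ so that
\begin{equation}\label{eq:couple}
\Prob(S\not\subseteq\Pi)\le k^{-8}\,.
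\end{equation}
If $S\subseteq\Pi$ and $\Pi\cap F_v=\emptyset$, then $v\in N(S)$. Hence $\Prob(v\in N(S))\ge e^{-\ell}-k^{-8}$, which proves~(a).

\emph{Applying the main lemma.}
Fix $W\subseteq V$ with $|W|=(1-\zeta)|Y|$. For $v\in W$ let
\[
B_v=B(v,r)\cap W\qquad\text{and}\qquad a(v)=\frac{e^{-\eps/8}}{|Y|\max\{b(v),1/(kK^3)\}}\le\frac{kK^3}{|Y|}\,.
\]
We check the conditions of Lemma~\ref{lem:main} for the sets $F_v\cap U$. If $v'\in B_v$, then $B(v,r)\subseteq B(v',2r)$, so $b(v')\ge\pi(B(v,r))$. By~\eqref{eq:sample},
\[
a(B_v)\le e^{-\eps/8}\,\frac{(1+o(1))\pi(B(v,r))+2k^{-3}}{\max\{\pi(B(v,r)),1/(kK^3)\}}\le1\,.
\]
The second condition follows from~\eqref{eq:near}. By~\eqref{eq:pad}, the vertices $v'$ whose set $F_{v'}$ contains a given $u$ have total weight at most $3qkK^3/|Y|\le6K^3$. So by~\eqref{eq:far} the third condition holds with $\beta=6K^3e^{-\sqrt\ell/2}$.

We take $s=\ell$, so that $s\beta\ell=o(1)$. Define
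\[
g(v)=h_i\min\Big\{\frac1{kb_i},K^3\Big\}\quad\text{for }v\in C_i,\qquad\text{and}\qquad\Lambda=\frac{g(W)}{|Y|}\,.
\]
From~\eqref{eq:near} and $b(v)\le b_i$ we get $\Exp Z=\sum_{v\in W}a(v)e^{-\nu(F_v)}\ge e^{3\eps/8-o(1)}\Lambda$. Lemma~\ref{lem:main} now gives
\begin{equation}\label{eq:laplace}
\Exp e^{-\ell Z}\le\exp\big(-(1+\eps/3)\Lambda\big)\,.
\end{equation}

\emph{Estimating $\Lambda$.}
Let $v\in C_i$. If $i\le i_0$, then $g(v)\ge K^4/12\ge K^3$ by Lemma~\ref{lem:stage2}(a). If $i>i_0$, then $h_i/(kb_i)\ge1/(ib_i)\ge1/s_i$. In both cases $g(v)\ge\min\{1/s_i,K^3\}$.

List $V$ as $v_1,\dots,v_{|Y|}$ in order of cells. If $v_j\in C_i$, then $j-1\ge|V\cap C_{\le i-1}|$. By~\eqref{eq:sample} and Lemma~\ref{lem:stage2}(a), this implies $s_i\le(1+o(1))\frac{j-1}{|Y|}+\frac{13}k$. Since $1/k=o(K^{-3})$, we obtain
\[
\frac{g(v_j)}{|Y|}\ge(1-o(1))\int_{(j-1)/|Y|}^{j/|Y|}\min\{1/x,K^3\}\,dx\,.
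\]
The integrals are non-increasing in $j$, so their sum over any $|W|$ indices is at least their sum over the last $|W|$ indices. Therefore
\begin{equation}\label{eq:log}
\Lambda\ge(1-o(1))\log(1/\zeta)\qquad\text{if }\zeta\ge K^{-3}.
\end{equation}

Now suppose $\zeta<K^{-3}$. If $kb_{i_0}\le1/K$, then $g\ge K$ everywhere. Otherwise $s_{i_0}\ge i_0b_{i_0}\ge K^{-2}$. Then by~\eqref{eq:sample} the set $W$ contains at least $\frac12K^{-2}|Y|$ vertices of $C_{\le i_0}$, on which $g\ge K^3$. Either way,
\begin{equation}\label{eq:top}
\Lambda\ge K/2\qquad\text{if }\zeta<K^{-3}.
\end{equation}

\emph{Property~(b).}
Combining~\eqref{eq:laplace}, \eqref{eq:log} and~\eqref{eq:top}, we have $\Exp e^{-\ell Z}\le\zeta^{1+\eps/4}+e^{-K/2}$ for every $\zeta$. If $S\subseteq\Pi$ and $|N(S)\cap W|\le k^{-10}|Y|$, then $\ell Z\le\ell K^3k^{-9}\le k^{-8}$. By Markov's inequality and~\eqref{eq:couple},
\[
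\Prob\big(|N(S)\cap W|\le k^{-10}|Y|\big)\le e^{k^{-8}}\big(\zeta^{1+\eps/4}+e^{-K/2}\big)+k^{-8}\le\zeta^{1+\eps/4}+k^{-7}\,.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorems~\ref{thm:upper} and~\ref{thm:lower} say that, up to an error $o(k)$ in $d$, every graph of minimum degree $(1-\frac1k)n$ contains all spanning $(d,\Delta)$-graphs as soon as the Tur\'an graph does, provided $k^7\le\Delta\le n/(k^{25}\log n)$. For smaller $\Delta\ge d$ we have only
\[
1-o(1)\le\big(1-\tau(d,\Delta)\big)\frac d{\log d}\le1+\frac d\Delta+o(1)\,.
\]
At $\Delta=d$, the case studied in~\cite{ABSS}, a factor of two remains. It resembles the factor of two which separates the bounds of Shearer~\cite{Shearer} and Molloy~\cite{Molloy} for triangle-free graphs from the behaviour of random regular graphs, and we have not been able to remove it.

Every $(d,\Delta)$-graph is $d$-degenerate. Does minimum degree $\big(1-(1-\eps)\frac{\log d}d\big)n$ force every spanning $d$-degenerate bipartite graph of maximum degree $o(n/\log n)$, once $d$ is large? By Theorem~\ref{thm:lower}, the constant $1$ would be best possible.

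\begin{thebibliography}{99}

\bibitem{ABSS} P.~Allen, J.~B\"ottcher, J.~Skokan and B.~Sudakov, \emph{Breaking the Bollob\'as--Eldridge--Catlin barrier for bipartite graphs}, arXiv preprint, July 2026.

\bibitem{ACK} N.~Alon, S.~Cambie and R.~J.~Kang, \emph{Asymmetric list sizes in bipartite graphs}, arXiv:2004.07457.

\bibitem{BE} B.~Bollob\'as and S.~E.~Eldridge, \emph{Packings of graphs and applications to computational complexity}, J. Combin. Theory Ser. B \textbf{25} (1978), 105--124.

\bibitem{BKN} B.~Bollob\'as, A.~Kostochka and K.~Nakprasit, \emph{Packing $d$-degenerate graphs}, J. Combin. Theory Ser. B \textbf{98} (2008), 85--94.

\bibitem{CCDK} S.~Cambie, W.~Cames van Batenburg, E.~Davies and R.~J.~Kang, \emph{Packing list-colourings}, arXiv:2110.05230.

\bibitem{Catlin} P.~A.~Catlin, \emph{Embedding subgraphs and coloring graphs under extremal degree conditions}, Ph.D. thesis, Ohio State University, 1976.

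\bibitem{Csaba} B.~Csaba, \emph{On the Bollob\'as--Eldridge conjecture for bipartite graphs}, Combin. Probab. Comput. \textbf{16} (2007), 661--691.

\bibitem{Dirac} G.~A.~Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{Friedman} J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~910.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, \emph{Proof of a conjecture of P.~Erd\H{o}s}, Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.

\bibitem{Harris} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

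\bibitem{Janson} S.~Janson, \emph{Poisson approximation for large deviations}, Random Structures Algorithms \textbf{1} (1990), 221--229.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{KKZ} D.~Y.~Kang, J.~Kim and L.-M.~Zhang, \emph{Graph packing and fractional chromatic number}, arXiv:2612.33206.

\bibitem{KKY} H.~Kaul, A.~Kostochka and G.~Yu, \emph{On a graph packing conjecture by Bollob\'as, Eldridge and Catlin}, Combinatorica \textbf{28} (2008), 469--485.

\bibitem{KL} J.~Kim and H.~Liu, \emph{The Bollob\'as--Eldridge--Catlin conjecture holds asymptotically}, arXiv:2612.10346.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Spanning trees in dense graphs}, Combin. Probab. Comput. \textbf{10} (2001), 397--416.

\bibitem{Lee} C.~Lee, \emph{Ramsey numbers of degenerate graphs}, Ann. of Math. (2) \textbf{185} (2017), 791--829.

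\bibitem{LY} J.~Lin and H.~Yang, \emph{Packing sufficiently large graphs with one bounded maximum degree}, arXiv:2612.05794.

\bibitem{LV} M.~L\"owe and F.~Vermet, \emph{Large deviation upper bounds for sums of positively associated indicators}, arXiv:1408.0294.

\bibitem{Molloy} M.~Molloy, \emph{The list chromatic number of graphs with small clique number}, J. Combin. Theory Ser. B \textbf{134} (2019), 264--284.

\bibitem{SS} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B \textbf{25} (1978), 295--302.

\bibitem{Shearer} J.~B.~Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. \textbf{46} (1983), 83--87.

\end{thebibliography}
\end{document}
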